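# The slowest rotation that can hold a vortex in a trapped Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the rotation frequency at which metastable vortex states first appear in a two-dimensional condensate confined by an isotropic harmonic trap, in the Thomas-Fermi regime. In trap units, with $\mu_0$ the Thomas-Fermi chemical potential, we prove that every local minimum of the Gross-Pitaevskii energy other than the vortex-free state satisfies $2\mu_0|\Omega|\ge\ln\mu_0-C+c|\langle L_z\rangle|$. We use no Ansatz and assume nothing about the energy of the state or the number, charges and positions of its vortices. We also prove that the centered vortex is a local minimum from $2\mu_0\Omega=\ln\mu_0+C$ on. Metastability therefore sets in at $[\ln\mu_0+O(1)]/2\mu_0$, asymptotically half the thermodynamic critical frequency. Below this frequency the energy has a single local minimum, up to a global phase.

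## I. INTRODUCTION

Quantized vortices can be produced in atomic condensates by rotating the trap [1]. Once formed, a vortex may survive at frequencies where it no longer belongs to the ground state, because it sits in a local minimum of the energy. It is then natural to ask how far the rotation can be slowed before every such state is lost.

Castin and Dum [2] studied this question with a variational Ansatz, a Thomas-Fermi envelope pierced by well separated cores of unit charge. For one centered vortex they found, in trap units,

$$\Omega_c=\frac{\ln(C'\mu_0)}{\mu_0},\qquad \Omega_{stab}=\frac{\ln(C'e^{1/2}\mu_0)}{2\mu_0},\qquad C'\simeq1.8. \tag{1}$$

The vortex is favorable above $\Omega_c$ and locally stable above $\Omega_{stab}$. The second frequency has since been related to the precession of the core and to a bifurcation of off-center vortices, and reduced models have been developed for several vortices [3,4]. These studies follow chosen families of states. They leave open whether some other state could be stable at slower rotation, for instance one with many vortices, antivortices, overlapping cores or cores at the edge of the cloud.

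The rigorous theory has mostly dealt with symmetric states [5] or global minima. Ignat and Millot [6] proved that $\Omega_c\sim\ln\mu_0/\mu_0$, and Aftalion, Jerrard and Royo-Letelier [7] proved that the ground state is exactly vortex-free at slow rotation. These arguments start from an upper bound on the energy, which is not available for a local minimum. For the Ginzburg-Landau equation without trap or rotation, stable vortices were excluded in convex domains [8], and in simply connected domains under an energy bound [9]. Branches of local minima were constructed for a uniform rotating superfluid in [10]. We know of no earlier result that locates the onset of metastability in a trap among all states.

Here we locate it, with the precision of Eq. (1) apart from the number inside the logarithm. The result is stated in section II. In section III we derive an exact inequality satisfied by every stable state. Summing a second variation over a family of displacements is a classical device [8,11], which was recently combined with the stress tensor to classify stable entire Ginzburg-Landau solutions [12]. Our displacements are chosen so that they conserve the number of atoms exactly and retain the sharp coefficient of the logarithm. Section IV deduces the lower bound on $\Omega$, and section V shows that the centered vortex reaches it. Three appendices contain auxiliary estimates.

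## II. MODEL AND MAIN RESULT

### A. Stable states

We set $\hbar=m=\omega=1$. The energy per particle in the rotating frame is

$$E[\psi]=\int d^2x\left[\tfrac12|\nabla\psi|^2+\tfrac12r^2|\psi|^2+\tfrac12Ng|\psi|^4-\Omega\,\psi^*L_z\psi\right],\qquad\int|\psi|^2=1, \tag{2}$$

on functions with $\nabla\psi,\,r\psi\in L^2$. We put $\mu_0=(Ng/\pi)^{1/2}$.

We call $\psi$ *stable* if it solves the Gross-Pitaevskii equation with some chemical potential $\mu$, and if the second variation of $E-\mu\int|\psi|^2$ is nonnegative for all $\delta\psi$ with $\mathrm{Re}\langle\psi|\delta\psi\rangle=0$. Every local minimum of (2) is stable. Let $\psi_0$ be the ground state at rest, which is the unique positive normalized solution [13]. Let $\psi_1=f(r)e^{i\theta}$, $f>0$, be the state of lowest energy of this form.

**Theorem.** *There are constants $c,C>0$ with the following property. Fix $M\ge1$, let $\mu_0$ be large enough depending on $M$, and let $|\Omega|\le M\ln\mu_0/\mu_0$.*

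*(i) Every stable state that is not $\psi_0$ up to a phase satisfies*

$$2\mu_0|\Omega|\ \ge\ \ln\mu_0-C+c\,|\langle L_z\rangle|. \tag{3}$$

*(ii) If $2\mu_0\Omega\ge\ln\mu_0+C$, then $\psi_1$ is a strict local minimum up to a phase.*

In particular $\psi_0$ is the only local minimum when $2\mu_0|\Omega|<\ln\mu_0-C$. Part (i) is the main result. Part (ii) proves the behavior expected from [2–4] and shows that the threshold in (i) is sharp.

Below, $c$ and $C$ denote constants that may change from line to line. By complex conjugation we may take $\Omega\ge0$.

### B. Thomas-Fermi units

Let $\psi$ be stable. Completing the square in the kinetic energy gives $\mu\ge E\ge\frac23\mu_0\sqrt{1-\Omega^2}\ge\mu_0/2$. We set

$$\Psi(x)=\sqrt{Ng/\mu}\;\psi(\sqrt{2\mu}\,x),\quad \varepsilon=\frac1{2\mu},\quad\nu=2\mu\Omega,\quad\Lambda=\ln\frac1\varepsilon,\quad s=r^2,\quad\sigma=1-s.$$

Then

$$-\Delta\Psi+\varepsilon^{-2}(|\Psi|^2-\sigma)\Psi+2i\nu\,\partial_\theta\Psi=0,\qquad\int|\Psi|^2=\frac\pi2\frac{\mu_0^2}{\mu^2}. \tag{4}$$

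We shall use three preliminary facts.

First, Kato's inequality gives $-\Delta|\Psi|\le\varepsilon^{-2}[1-(1-\Omega^2)s-|\Psi|^2]\,|\Psi|$. Hence $|\Psi|\le1$, and $\Psi$ decays rapidly together with its derivatives.

Second, let $X=\int x|\Psi|^2$, $\Pi=\int\mathrm{Im}(\Psi^*\nabla\Psi)$ and $x^\perp=(-x_2,x_1)$. Testing (4) with $ix_j\Psi$ and $\partial_j\Psi$ gives $\Pi=\nu X^\perp$ and $X=-\varepsilon^2\nu\,\Pi^\perp$. Since $\varepsilon\nu=\Omega<1$,

$$\int x\,|\Psi|^2=0. \tag{5}$$

Third, take $\delta\Psi=e^{i\alpha}\varphi$ with $\varphi$ a fixed real bump supported in $s<1/2$, and choose $\alpha$ so that $\mathrm{Re}\langle\Psi|\delta\Psi\rangle=0$. Stability gives $\int|\nabla\varphi|^2+\varepsilon^{-2}(3|\Psi|^2-\frac12)\varphi^2\ge0$, and so $\int|\Psi|^2\ge c$. Therefore $\mu\le C\mu_0$ and $\nu\le CM\Lambda$.

### C. The reference density

Let $\eta$ be the positive solution of the differential equation in (4) with the same $\varepsilon$, with no condition on its norm. A dot denotes $d/ds$. We define

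$$\rho=\eta^2,\qquad\kappa=-\frac{\dot\rho}{\rho},\qquad\chi=\frac2\rho\int_s^\infty\rho\,ds',\qquad\text{so that}\quad\dot\chi=\kappa\chi-2.$$

Up to a factor, $\chi$ is the auxiliary function used in [7]. We put $\delta=\Lambda^{-3}$, call $D=\{\sigma\ge\delta\}$ the *bulk*, and call its complement the *edge*. Appendix A shows that $\kappa$ is bounded and that

$$\kappa>0,\qquad\dot\kappa\ge0,\qquad0<\kappa\chi\le2\qquad\text{everywhere}, \tag{6}$$

$$\frac\rho\sigma,\ \kappa\sigma,\ \frac\chi\sigma=1+O(\delta^2),\qquad s\dot\kappa\sigma^2=s+O(\delta^2)\qquad\text{in }D. \tag{7}$$

As in [14] we write $\Psi=\eta u$. With $\Delta_\rho=\rho^{-1}\nabla\cdot\rho\nabla$,

$$-\Delta_\rho u+\varepsilon^{-2}\rho(|u|^2-1)u+2i\nu\,\partial_\theta u=0. \tag{8}$$

We use the notation $(a,b)=\mathrm{Re}\,a^*b$, $\nabla_\theta=r^{-1}\partial_\theta$ and $J=\mathrm{Im}(\partial_1u^*\,\partial_2u)$. For $\delta\Psi=\eta w$ the second variation is

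$$Q(w)=\int\rho\,(w,\mathcal Lw),\qquad\mathcal Lw=-\Delta_\rho w+\varepsilon^{-2}\rho\left[(|u|^2-1)w+2(u,w)u\right]+2i\nu\,\partial_\theta w.$$

Stability means that $Q(w)\ge0$ whenever $\int\rho(u,w)=0$. The decay of $\Psi$ and $\eta$ justifies all the integrations by parts below.

## III. AN EXACT INEQUALITY FOR STABLE STATES

### A. Two displacements that conserve the number of atoms

Consider

$$w_j=\chi\,\partial_ju+x_j^\perp\,\partial_\theta u,\qquad j=1,2.$$

Near the trap center these are translations of the vortex pattern. Since $\nabla(\rho\chi)=-4\rho x$ and $\partial_\theta x^\perp=-x$, an integration by parts gives

$$\int\rho\,(u,w_j)=\frac52\int x_j|\Psi|^2=0$$

by (5). Hence $Q(w_1)+Q(w_2)\ge0$.

### B. Their energy cost

Differentiating (8) gives $\mathcal L\,\partial_\theta u=0$ and

$$\mathcal L\,\partial_ju=\sum_k(\partial_j\partial_k\ln\rho)\,\partial_ku+\varepsilon^{-2}(\partial_j\rho)(1-|u|^2)u-2i\nu\,[\partial_j,\partial_\theta]u, \tag{9}$$

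where $[\partial_1,\partial_\theta]=\partial_2$ and $[\partial_2,\partial_\theta]=-\partial_1$. The Hessian of $\ln\rho$ has the tangential eigenvalue $-2\kappa$ and the radial eigenvalue $-2\kappa-4s\dot\kappa$.

For real $h$ one has $Q(hw)=\int\rho\,[h^2(w,\mathcal Lw)+|\nabla h|^2|w|^2]$. Also $(\partial_ju,(1-|u|^2)u)=-\frac14\partial_j(1-|u|^2)^2$. It follows that

$$\sum_jQ(\chi\partial_ju)=\int\rho\left[(4s\dot\chi^2-2\kappa\chi^2)|\nabla u|^2-4s\dot\kappa\chi^2|\partial_ru|^2+4\nu\chi^2J\right]-\int\frac{(1-|u|^2)^2}{\varepsilon^2}\frac{d}{ds}(s\kappa\chi^2\rho^2), \tag{10}$$

$$\sum_jQ(x_j^\perp\partial_\theta u)=2\int\rho\,|\partial_\theta u|^2. \tag{11}$$

For the cross term we start from

$$\mathcal L(x_j^\perp\partial_\theta u)=-2\nabla x_j^\perp\cdot\nabla\partial_\theta u+2\kappa x_j^\perp\partial_\theta u-2i\nu x_j\partial_\theta u.$$

Since $(r\partial_ru,i\partial_\theta u)=-sJ$, we get

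$$\sum_j\big(\partial_ju,\mathcal L(x_j^\perp\partial_\theta u)\big)=\frac2r\left[(\partial_ru,\partial_\theta^2u)-(\partial_\theta u,\partial_r\partial_\theta u)\right]+2\kappa|\partial_\theta u|^2+2\nu sJ.$$

We multiply by $\rho\chi$ and integrate by parts in $\theta$ and $r$, using $\partial_r(\rho\chi)=-4r\rho$:

$$2\sum_j\int\rho\,\big(\chi\partial_ju,\mathcal L(x_j^\perp\partial_\theta u)\big)=\int\rho\left[(4\kappa\chi-16)|\partial_\theta u|^2+4\nu s\chi J\right]. \tag{12}$$

### C. Adding a virial identity

Let $\phi(s)$ be bounded and Lipschitz. Testing (8) with $-\rho\,\phi\,x\cdot\nabla u$ gives

$$0=\int\rho s\left[-(\kappa\phi+\dot\phi)|\partial_ru|^2-(\kappa\phi-\dot\phi)|\nabla_\theta u|^2+2\nu\phi J\right]+\int\frac{(1-|u|^2)^2}{2\varepsilon^2}\frac d{ds}(s\rho^2\phi). \tag{13}$$

Adding (10)–(13), we find that every stable state obeys

$$\int\left[A_r|\partial_ru|^2+A_\theta|\nabla_\theta u|^2+B\,\frac{(1-|u|^2)^2}{\varepsilon^2}\right]\le2\nu\int ZJ, \tag{14}$$

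where

$$\begin{aligned}
A_r&=\rho\left[2\kappa\chi^2-4s\dot\chi^2+4s\dot\kappa\chi^2+s(\kappa\phi+\dot\phi)\right],\\
A_\theta&=\rho\left[2\kappa\chi^2-4s\dot\chi^2+s(14-4\kappa\chi)+s(\kappa\phi-\dot\phi)\right],\\
B&=\tfrac12\,\frac d{ds}\left[s\rho^2(2\kappa\chi^2-\phi)\right],\\
Z&=\rho\left[2\chi(\chi+s)+s\phi\right].
\end{aligned}$$

No approximation has been made so far. From now on we take

$$\phi=\beta+2(1-\beta)\max(\sigma,0),$$

where $\beta\in(0,\frac12]$ is a small absolute constant, fixed in section IV C.

## IV. WHY NO VORTEX BELOW $\Omega_{stab}$?

We show that the left side of (14) is larger than the right side unless $\nu\ge\Lambda-C$ or $u$ is constant.

### A. The edge

By (6) and (7), on the edge we have $\kappa\ge1/2\delta$, $\chi\le4\delta$, $|\dot\chi|\le2$, $\beta\le\phi\le1$ and $-2\le\dot\phi\le0$. Hence

$$A_r,\,A_\theta\ge\rho s(\beta\kappa-18),\qquad0\le Z\le2\rho s,$$

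$$2B=\rho^2\left[(\phi-2\kappa\chi^2)(2s\kappa-1)+s(2\dot\kappa\chi^2+4\kappa\chi\dot\chi-\dot\phi)\right]\ge\rho^2s\left(\tfrac12\beta\kappa-4\right)\ge0.$$

Now $2|J|\le|\nabla u|^2$ and $\beta\kappa\ge\beta\Lambda^3/2\gg\nu$. On the edge, the left integrand of (14) therefore exceeds the right one by at least $\rho s|\nabla u|^2$.

### B. The bulk

By (7), in $D$ the coefficients $A_r$, $A_\theta$, $Z$ and $B/\sigma$ differ by $O(\delta^2)$ from their Thomas-Fermi values, which are given by

$$\begin{aligned}
\bar A_r&=2\sigma^2+\beta s,&\bar A_\theta&=2\sigma^2+\beta s+(10-4\beta)s\sigma,\\
\bar Z&=2\sigma^2(1+s)+\beta s\sigma(2s-1),\qquad&\bar B&=\tfrac12\beta\sigma(1-7s+8s^2).
\end{aligned}$$

At the center $\bar A_r=\bar A_\theta=\bar Z$. This equality is what makes the final bound sharp. Away from the center there is a margin. With $\lambda=1+2s$,

$$\bar A_r-\frac{\bar Z}\lambda=\frac{2s\sigma^2}{1+2s}+\beta s\left[1-\frac{\sigma(2s-1)}{1+2s}\right],$$

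$$\bar A_\theta-\lambda\bar Z=s\sigma\left[10-4\beta-2\sigma(3+2s)\right]+\beta s\left[1-\sigma(4s^2-1)\right].$$

Since $\sigma(2s-1)\le\frac18$ and $\sigma(3+2s)\le3$, both differences are at least $\frac12s(\sigma^2+\beta)$. In terms of $|\nabla u|_\lambda^2=\lambda^{-1}|\partial_ru|^2+\lambda|\nabla_\theta u|^2$, this reads

$$\bar A_r|\partial_ru|^2+\bar A_\theta|\nabla_\theta u|^2\ge\bar Z\,|\nabla u|_\lambda^2+\tfrac12s(\sigma^2+\beta)|\nabla u|^2. \tag{15}$$

We also have

$$\bar B\ge\tfrac18\beta\sigma-\beta\,\mathbf 1_{\{1/8\le s\le3/4\}},\qquad\frac{d\bar Z}{ds}=-\beta-2\sigma-6(1-\beta)s\sigma\in[-5,0),\qquad\bar Z(1)=0. \tag{16}$$

### C. Density holes cost kinetic energy

It remains to control the negative part of $\bar B$. Let

$$P=\varepsilon^{-2}\int_D\sigma(1-|u|^2)^2.$$

Let $\vartheta$ be a cutoff equal to 1 for $\frac18\le s\le\frac34$ and supported in $\mathcal A=\{\frac1{16}\le s\le\frac78\}$. On $\mathcal A$ the functions $\rho$, $1/\rho$ and $|u|$ are bounded by an absolute constant. Testing (8) with $\rho\,\vartheta^2(1-|u|^2)u$ gives

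$$\varepsilon^{-2}\int\vartheta^2|u|^2(1-|u|^2)^2\le C\int_{\mathcal A}\left[|\nabla u|^2+(1+\nu^2)(1-|u|^2)^2\right].$$

Where $|u|$ is small we use stability again. Put $h=\max(\frac12-|u|,0)$ and $w=e^{i\alpha}\vartheta h$, with $\alpha$ chosen so that $\int\rho(u,w)=0$. The rotation term of $Q(w)$ vanishes, and $3|u|^2-1\le-\frac14$ wherever $h>0$. Thus $Q(w)\ge0$ gives

$$\varepsilon^{-2}\int\vartheta^2h^2\le C\int|\nabla(\vartheta h)|^2\le C\int_{\mathcal A}\left[|\nabla u|^2+(1-|u|^2)^2\right].$$

Since $(1-|u|^2)^2\le C[h^2+|u|^2(1-|u|^2)^2]$, the two estimates combine into

$$\varepsilon^{-2}\int_{1/8\le s\le3/4}(1-|u|^2)^2\le C\int_{\mathcal A}|\nabla u|^2+C\varepsilon^2(1+\nu^2)P, \tag{17}$$

with $C$ independent of $\beta$. We now fix $\beta$ so small that $C\beta\le\frac12s\sigma^2$ on $\mathcal A$. The negative part of $\bar B$ is then absorbed by the margin in (15), up to a term $o(1)P$.

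To collect these bounds, define in $D$

$$Z_0(s)=\bar Z(\max(s,\varepsilon))-\bar Z(1-\delta),$$

so that $0\le Z_0\le5\sigma$ and $0\le\bar Z-Z_0\le10\delta$. Set

$$K=\int_DZ_0|\nabla u|_\lambda^2,\qquad\mathcal J=\int_DZ_0J,\qquad S=\int_Ds|\nabla u|^2+\int_{\rm edge}\rho s|\nabla u|^2+P.$$

Note that $\int_D|\nabla u|^2\le C(K+S)$. Replacing the exact coefficients by their Thomas-Fermi values, and $\bar Z$ by $Z_0$, costs at most $C(1+\nu)\delta(K+S)$, which is $o(\Lambda^{-1})(K+S)$. Equations (14)–(17) and section IV A therefore give

$$(1-\Lambda^{-1})K+c_0S\le2\nu\mathcal J, \tag{18}$$

with an absolute constant $c_0>0$.

### D. The logarithmic cost of circulation

We need the following inequality, which involves neither the equation nor any energy bound. For each $\gamma\in(0,1)$ there is $C_\gamma$ such that every smooth $u$ on a closed disc $B_r$ with $r\ge C_\gamma\varepsilon$ satisfies

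$$2\left(\ln\frac r\varepsilon-C_\gamma\right)\left|\int_{B_r}J\right|\le\int_{B_r}\left[|\nabla u|^2+\frac\gamma{\varepsilon^2}(1-|u|^2)^2\right]+\oint_{\partial B_r}\left[\gamma r|\nabla u|^2+\frac{C_\gamma}\varepsilon(1-|u|^2)^2\right]. \tag{19}$$

It is derived in Appendix B from the vortex-ball bound of Jerrard and Sandier [15].

We apply (19) in the coordinates $\tilde x=e^{s}x$. They have bounded distortion on the unit disc and leave $\int J$ unchanged. Because $d\ln\tilde r/d\ln r=\lambda$, they turn $\int|\nabla u|_\lambda^2$ into the ordinary Dirichlet integral. For $\sqrt\varepsilon\le r\le1$ we have

$$\frac{\Lambda}{\ln(\tilde r/\varepsilon)-C_\gamma}\le1+\frac{3(|\ln r|+C_\gamma)}\Lambda\le3.$$

We now slice along the level sets of the weight, as in [16]:

$$\mathcal J=\int dr\,(-\partial_rZ_0)\int_{B_r}J .$$

Here $0\le-\partial_rZ_0\le10r$, and $\partial_rZ_0$ vanishes for $r<\sqrt\varepsilon$. We multiply (19) by the ratio above and integrate it against $-\partial_rZ_0$. The four terms on its right side contribute as follows.

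- The bulk gradient term gives at most $K+C_\gamma\Lambda^{-1}\int_D|\nabla u|^2$.
- The bulk potential term gives at most $C\gamma\varepsilon^{-2}\int_DZ_0(1-|u|^2)^2\le C\gamma P$.
- The boundary gradient term gives at most $C\gamma\int_Ds|\nabla u|^2$.
- The boundary potential term gives at most $C_\gamma(\varepsilon/\delta)P$.

Fixing $\gamma$ small, we obtain

$$2\Lambda|\mathcal J|\le(1+C\Lambda^{-1})K+\tfrac12c_0S. \tag{20}$$

### E. End of the proof of (i)

We multiply (20) by $(1-\Lambda^{-1})/(1+C\Lambda^{-1})$ and combine it with (18). This eliminates $K$:

$$\tfrac12c_0S\le2(\nu-\Lambda+C)\,|\mathcal J|. \tag{21}$$

If $S=0$, then $u$ is a constant of modulus one and $\psi=\psi_0$ up to a phase. Suppose that $S>0$. By Stokes' formula,

$$|\mathcal J|\le5\int_Dr|u||\nabla u|\le5\sqrt S\,\|u\|_{L^2(D)}.$$

The bound $|u|^2\le2/\sigma$ gives $\|u\|^2_{L^2(D)}\le C\Lambda$, so (21) implies $S\le CM^2\Lambda^3$. Consequently

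$$\int_D\big|1-|u|^2\big|\le C\varepsilon\sqrt{P/\delta}\le\delta^2.$$

This has two consequences. First, $\|u\|_{L^2(D)}\le2$, and (21) becomes

$$c\sqrt S\le\nu-\Lambda+C.$$

Second, $\int|\Psi|^2\ge\frac\pi2-C\delta^2$. By (4) this means $\mu\le\mu_0(1+C\delta^2)$, and so $\nu\le2\mu_0\Omega+o(1)$.

Finally, $\Lambda\ge\ln\mu_0$ and $|\langle L_z\rangle|\le\|\partial_\theta\Psi\|/\|\Psi\|\le C\sqrt S$. This proves (3). ∎

## V. THE CENTERED VORTEX REACHES THE BOUND

### A. Profile and normal modes

For $\psi_1$ we use the units of section II B, with $\mu$ replaced by the chemical potential $\tilde\mu$ in the laboratory frame. The state is then $\eta\,v(r)e^{i\theta}$, with

$$-\Delta_\rho v+v/r^2=\varepsilon^{-2}\rho(1-v^2)v. \tag{22}$$

A prime denotes $d/dr$. Put $V_0=v/r+v'$ and $U_0=v/r-v'$. Appendix C shows that

$$0\le1-v\le\frac{C\varepsilon^2}{\sigma r^2}\ \text{ in }D,\qquad1-C\delta\le v\le1\ \text{ on the edge}, \tag{23}$$

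and that for $r\le\frac12$

$$v\asymp\frac r{r+\varepsilon},\qquad|v'|\le\frac{C\varepsilon}{(r+\varepsilon)^2},\qquad V_0\asymp\frac1{r+\varepsilon},\qquad U_0\asymp\frac{r^2}{(r+\varepsilon)^3}. \tag{24}$$

Here $\asymp$ means equality up to constant factors. By (7) and (23), $\int\rho v^2=\frac\pi2+O(\delta^2)$. Hence $\nu=2\mu_0\Omega+o(1)$ and $\Lambda=\ln\mu_0+O(1)$.

It suffices to show, for $\Lambda+C\le\nu\le CM\Lambda$, that the second variation is positive except on the phase mode. Its operator has a compact resolvent. So we may restrict ourselves to its smooth eigenfunctions, and positivity implies a strict local minimum up to a phase.

The second variation splits into the sectors $w=e^{i\theta}[a(r)\cos m\theta-ib(r)\sin m\theta]$ with $m\ge1$, their rotated copies, and the sector $w=e^{i\theta}(a+ib)$ with $m=0$. With the measure $d\tau=\rho\,r\,dr$, and up to a positive factor,

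$$Q_m=\int d\tau\left[t(a)+t(b)+\frac{2\rho v^2}{\varepsilon^2}a^2+T_m\right],$$

where

$$t(a)=a'^2+\left[\frac1s+\frac{\rho(v^2-1)}{\varepsilon^2}\right]a^2,\qquad T_m=\frac{m^2(a^2+b^2)-4m(1-\nu s)ab}{s}.$$

By (22),

$$\rho r\,t(a)=\rho r\,v^2[(a/v)']^2+(\rho r\,a^2v'/v)'. \tag{25}$$

### B. The modes with $m\ne1$

In these sectors $a$ and $b$ vanish at the origin, so the last term of (25) integrates to zero. Thus $Q_0\ge0$, with equality only for the phase mode $a=0$, $b\propto v$.

For $m\ge2$ we have $T_m\ge0$ where $\nu s\le2$. For every $m\ge1$, completing the square in $b$ gives

$$T_m\ge-4\nu^2s\,a^2\qquad\text{where }\nu s\ge1.$$

This negative term is dominated thanks to the inequality

$$\int_{r_0}^\infty d\tau\left[v^2[(a/v)']^2+\frac{\rho v^2}{\varepsilon^2}a^2\right]\ge c\Lambda^6\int_{r_0}^\infty d\tau\,s\,a^2,\qquad\nu^{-1/2}\le r_0\le\tfrac12. \tag{26}$$

To prove (26), note that $\frac12\le v\le1$ on this range, and that $\kappa\ge k:=1/4\delta$ for $\sigma\le2\delta$. For a function $y$ supported in $\sigma\le2\delta$, expanding $\int d\tau\,(y'-kry)^2\ge0$ gives

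$$\int d\tau\,y'^2\ge\int d\tau\,(k^2s-2k)\,y^2.$$

We apply this to $a/v$ multiplied by a cutoff that passes from 0 to 1 in $\delta\le\sigma\le2\delta$. The cutoff error and the bulk part of the right side of (26) are both controlled by the potential term, since $\varepsilon^{-2}\rho\gg\delta^{-2}$ in $D$.

As $\nu^2\ll\Lambda^6$, we conclude that $Q_m>0$ for $m\ge2$.

### C. The precession mode

Let $r_*$ be a small constant. By (24) and the mean value theorem there is $r_1\in[r_*,2r_*]$ with $v''(r_1)=O(\varepsilon)$. By (25) and (26), the region $r>r_1$ gives a positive contribution to $Q_1$, apart from a boundary term $O(\varepsilon)(a^2+b^2)(r_1)$. All the integrals below run over $r<r_1$.

We factor out the translation mode, as is done for the uniform vortex in [17]. Equation (9) without rotation shows that

$$-\Delta_\rho V_0+\varepsilon^{-2}\rho\left[(v^2-1)V_0+v^2(V_0-U_0)\right]=R_b+R_a,$$

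$$-\Delta_\rho U_0+\frac{4U_0}s+\varepsilon^{-2}\rho\left[(v^2-1)U_0-v^2(V_0-U_0)\right]=R_b-R_a,$$

where

$$R_a=(\ln\rho)''v'+\varepsilon^{-2}\rho'(1-v^2)v,\qquad R_b=-2\kappa v/r.$$

By (23) and (24), $|R_a|+|R_b|\le CV_0$.

Write $a+b=V_0\,p$ and $b-a=U_0\,q$. Integrating by parts, and using $r\rho V_0V_0'=-\rho/r^2+O(\varepsilon)$ at $r_1$ and the same for $U_0$, we get

$$2Q_1\ge\mathcal N+\int d\tau\,G\,p^2+\int d\tau\,U_0(R_b-R_a-2\nu U_0)(q^2-p^2)-\left[\frac{\rho(r_1)}{r_1^2}+O(\varepsilon)\right](p^2+q^2)(r_1), \tag{27}$$

where

$$\mathcal N=\int d\tau\left[V_0^2p'^2+U_0^2q'^2+\frac{\rho v^2}{\varepsilon^2}U_0V_0(p-q)^2\right],\qquad G=-\frac{4\kappa v^2}{r^2}+2v'R_a+\frac{8\nu vv'}r.$$

The form $\mathcal N$ keeps $p$ and $q$ close to $p_0:=p(\varepsilon)$. Indeed, (24) gives

$$|p-p_0|^2\le C\mathcal N\left[r^2+\varepsilon^2\ln_+(\varepsilon/r)\right],\qquad\int d\tau\,U_0V_0(p-q)^2\le C\varepsilon^2\mathcal N. \tag{28}$$

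The first bound is the Cauchy-Schwarz inequality. The second is immediate for $r\ge\varepsilon$. For $r\le\varepsilon$ it is Hardy's inequality $\int_0^1z^3y^2dz\le C\int_0^1z^5(y^2+y_z^2)\,dz$, with $z=r/\varepsilon$ and $y=p-q$.

We now estimate the last three terms of (27).

*The term in $G$.* By (23), (24) and Appendix A, we have $\int\kappa\rho v^2\,dr/r\le\Lambda+C$ and $2\int\rho\,vv'\,dr=1+O(\varepsilon)$. Hence

$$\int d\tau\,G\ge4(\nu-\Lambda)-C.$$

Moreover $|G|\le C(r+\varepsilon)^{-2}+C\nu\varepsilon(r+\varepsilon)^{-3}$. By (28), replacing $p$ by $p_0$ costs at most $[Cr_*+o(1)](\mathcal N+p_0^2)$, with $C$ independent of $r_*$.

*The term in $q^2-p^2$.* Its coefficient is at most $C\nu U_0V_0$ in absolute value, and $\int d\tau\,U_0V_0\,p^2\le C(\Lambda p_0^2+\mathcal N)$. By (28) this term is $o(1)(\mathcal N+p_0^2)$.

*The boundary term.* By (28) there is $r_2\in[\sqrt\varepsilon,2\sqrt\varepsilon]$ at which both $p$ and $q$ equal $p_0+o(1)\sqrt{\mathcal N}$. On $[r_2,r_1]$ we have $rU_0,\,rV_0=1+o(1)$ and $\rho\ge\rho(r_1)$. The Cauchy-Schwarz inequality then gives

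$$\frac{\rho(r_1)}{r_1^2}\left[(p(r_1)-p(r_2))^2+(q(r_1)-q(r_2))^2\right]\le\left[\tfrac12+o(1)\right]\mathcal N.$$

So the boundary term is at most $\frac34\mathcal N+Cr_*^{-2}p_0^2$.

Fixing $r_*$ small enough, we arrive at

$$2Q_1\ge\tfrac18\mathcal N+4(\nu-\Lambda-C)\,p_0^2.$$

If $\nu>\Lambda+C$ and $Q_1=0$, the perturbation therefore vanishes for $r<r_1$. It then vanishes for $r>r_1$ as well, since that region contributes positively. This proves (ii). ∎

## VI. CONCLUSION AND PERSPECTIVES

Let $\Omega_*$ be the infimum of the positive frequencies at which (2) has a local minimum other than $\psi_0$. We have proved that

$$\Omega_*=\frac{\omega}{2}\,\frac{\hbar\omega}{\mu_0}\left[\ln\frac{\mu_0}{\hbar\omega}+O(1)\right],$$

where the units have been restored. Together with [6], this gives $\Omega_*/\Omega_c\to\frac12$.

The scale that Castin and Dum obtained for one vortex within an Ansatz is thus the threshold for all states of the full energy functional. Below it, any local minimum found by relaxation in imaginary time is the vortex-free ground state. Above it, Eq. (3) bounds the angular momentum that a stable state can carry.

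We have not determined the $O(1)$ term, and we do not claim that the linear dependence on $\langle L_z\rangle$ in (3) is optimal. It would be interesting to know whether $\Omega_*$ equals exactly the precession frequency of the centered vortex, and to treat anisotropic and three-dimensional traps.

## APPENDIX A: THE VORTEX-FREE PROFILE

The function $\eta$ is the unique positive minimizer of the energy at fixed chemical potential [6]. It is radial and at most 1. By rearrangement it is nonincreasing, so $\kappa\ge0$.

*Monotonicity of $\kappa$.* The equation for $\eta$ reads

$$s\kappa^2-2\kappa-2s\dot\kappa=\varepsilon^{-2}(\rho-\sigma).$$

This Riccati equation forces $\kappa$ to be bounded, since it would otherwise blow up at a finite $s$. The derivatives of $\kappa$ then grow at most polynomially. Differentiating, we obtain for $Y=s^2\rho\dot\kappa$

$$\dot Y=\tfrac12s\rho H,\qquad H=\kappa^2+\varepsilon^{-2}(\kappa\rho-1).$$

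The function $Y$ vanishes at $0$ and at infinity. Suppose that $Y<0$ on some maximal interval. There $\kappa$ and $\rho$ are nonincreasing, and hence so is $H$. But $Y$ must first decrease and then increase, which requires $H$ to be negative and later positive. This contradiction proves $\dot\kappa\ge0$.

The bulk estimate below gives $\kappa(0)>0$. It follows that $\int_s^\infty\rho\le\rho(s)/\kappa(s)$, which completes (6).

*Two comparison arguments.* We use the following standard tools, here and in Appendix C.

(a) On a disc of center $x_0$ and radius $h$, the function $\varphi=(1-|x-x_0|^2/h^2)^2$ satisfies $-\Delta\varphi+b\cdot\nabla\varphi\le Ch^{-2}\varphi$ whenever $|b|\le C/h$. If $t\varphi$ is a strict subsolution for all $0<t\le t_0$, then increasing $t$ continuously shows that a positive solution is at least $t_0$ at $x_0$.

(b) Suppose that $-\Delta y+b\cdot\nabla y+Wy=F$ on such a disc, with $W\ge\ell^{-2}$ and $|b|\le1/2\ell$. Comparison with $\sum_j\cosh[(x-x_0)_j/2\ell]$ gives

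$$|y(x_0)|\le\ell^2\sup|F|+Ce^{-ch/\ell}\sup|y|.$$

*Bulk estimate.* Where $\sigma\ge\delta^3$, tool (a) with $h=\sigma/8$ gives $\eta\ge\frac12\sqrt\sigma$. The difference $y=\eta-\sqrt\sigma$ solves

$$-\Delta y+\varepsilon^{-2}(2\sigma+3\sqrt\sigma\,y+y^2)\,y=\Delta\sqrt\sigma,$$

in which the bracket equals $\eta(\eta+\sqrt\sigma)\ge c\sigma$. By (b), $|y|\le\varepsilon^2\Lambda^{C}$ on a slightly smaller region.

Elliptic regularity bounds the derivatives of $y$ by powers of $1/\varepsilon$. Differentiating the equation once and then twice gives equations of the same type for $\nabla y$ and $\nabla^2y$, with right sides $O(\Lambda^C)$. Applying (b) to each in turn, we get

$$\|\eta-\sqrt\sigma\|_{C^2(\sigma\ge\delta^2)}\le\varepsilon^2\Lambda^C.$$

This gives (7) for $\rho$, $\kappa$ and $s\dot\kappa$, in fact with errors $O(\varepsilon)$ in $\sigma\ge\delta^2$. It also gives (7) for $\chi$, because $\int_{1-\delta^2}^\infty\rho\le(\rho/\kappa)(1-\delta^2)\le C\delta^4$.

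## APPENDIX B: PROOF OF THE CIRCULATION INEQUALITY

We use Theorem 4.1 of the book in [15], with no magnetic field and with the exponent $\frac12$. It states the following. Let $\varepsilon$ be small, and let $u$ have energy

$$\mathcal E=\int_O\left[|\nabla u|^2+\frac{(1-|u|^2)^2}{2\varepsilon^2}\right]\le\varepsilon^{-1/2}$$

on an open set $O$. Let $O_\varepsilon$ be the set of points of $O$ at distance more than $\varepsilon$ from $\partial O$, and let $C\varepsilon^{1/4}<h<1$. Then there are finitely many disjoint closed discs, of total radius $h$, that cover $\{|u|\le\frac12\}\cap O_\varepsilon$. If $n$ is the sum of the absolute degrees of the discs contained in $O_\varepsilon$, then

$$\mathcal E\ge2\pi n\left[\ln\frac h{n\varepsilon}-C\right],\qquad n\le C\mathcal E.$$

By scaling we may take $r=1$ in (19). Constants may now depend on $\gamma$. On the unit circle we define

$$I=\oint\mathrm{Im}(u^*\partial_\theta u)=2\int_{B_1}J,\qquad X=\oint|\partial_\theta u|^2,\qquad Y=\varepsilon^{-1}\oint(1-|u|^2)^2.$$

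Let $\mathcal E_1$ be the bulk integral in (19). We must show that $(\Lambda-C)|I|\le\mathcal E_1+\gamma X+CY$.

From $|u|\le1+|1-|u|^2|$ we get $|I|\le\sqrt{2\pi X}+\sqrt{\varepsilon XY}$. If $X+Y\ge C_1\Lambda^2$ with $C_1$ large, this already gives $\Lambda|I|\le\gamma(X+Y)$. Otherwise $|I|\le C\Lambda$, and the claim is trivial if $\mathcal E_1\ge\Lambda^3$.

In the remaining case, $\sup(1-|u|)^2\le C\sqrt\varepsilon\,(X+Y)=o(1)$ on the circle. So $u$ has a degree $d$ there, with

$$|I-2\pi d|\le C\sqrt\varepsilon\,(X+Y),\qquad d^2\le CX.$$

We extend $u$ to $B_{1+h}$. The phase is kept independent of $r$, and the modulus is brought linearly to 1 in a layer of width $\varepsilon$. For $h$ a small multiple of $\gamma$, this adds at most $\gamma X/4+CY$ to the energy.

We apply the theorem on $B_{1+h}$, with total radius $h/4$ and with $\varepsilon/\sqrt{2\gamma}$ in place of $\varepsilon$. Every disc that contains a zero meets $B_1$, and hence stays at distance at least $h/2$ from the outer boundary. Therefore $|d|\le n\le C\Lambda^3$. The lower bound is increasing in $n$ on this range, so

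$$\mathcal E_1+\tfrac14\gamma X+CY\ge2\pi|d|\,(\Lambda-\ln|d|-C).$$

Finally $2\pi|d|\ln|d|\le\gamma X/4+C|d|$, because $d^2\le CX$. Replacing $2\pi|d|$ by $|I|$ costs $o(1)(X+Y)$. This proves (19).

## APPENDIX C: THE VORTEX PROFILE

The functions $\eta$ and $\eta v$ are the unique positive minimizers of two energies that differ only by the centrifugal term. Replacing them by their maximum and their minimum, respectively, does not raise the sum of these energies. Hence $v\le1$.

Let $\sigma\ge\delta/2$ and $r\ge L\varepsilon$, with $L$ a large constant. Tool (a) with $h=\min(r,\sigma)/8$ gives $v\ge\frac12$. The function $1-v$ solves

$$-\Delta_\rho(1-v)+\varepsilon^{-2}\rho\,v(1+v)(1-v)=v/r^2,$$

and tool (b) gives the first part of (23). That bound is trivial when $r$ is of order $\varepsilon$ or smaller.

On the edge, (22) gives $(r\rho v')'\le\rho/r$. Integrating to infinity and using (6), we find $v'\ge-1/(2\kappa r^3)\ge-\delta/r^3$. This gives the second part of (23).

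For $\varepsilon\le r\le\frac12$, Eqs. (22) and (23) give $|\Delta_\rho v|\le C/r^2$. Interpolation on intervals of length $\varepsilon$ then yields $|v'|\le C\varepsilon/r^2$. This proves (24) for $r\ge L\varepsilon$, if $L$ is large enough.

For $r\le L\varepsilon$, elliptic estimates show that $v(\varepsilon r)e^{i\theta}$ converges smoothly to the standard vortex $F(r)e^{i\theta}$. Its profile is unique and increasing, with $F'(0)>0$ [18]. The identity

$$\left[r^3(F/r)'\right]'=-r^2(1-F^2)F$$

shows that $F/r-F'$ is positive and of order $r^2$ at the origin. This proves (24) in the core.
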